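\documentclass[12pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb}

\title[Maximal modification algebras and Cox rings]
{Maximal modification algebras, semi-invariants and Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
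\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
We show that a three-dimensional Gorenstein normal singularity can have a maximal
modification algebra only if its divisorial algebras are finitely generated.
The reason is that a fixed multiple of each effective divisor is then cut out by a
semi-invariant of one quiver. As a consequence, maximal modification algebras
need not exist for isolated singularities, even for hypersurfaces:
the singularity $x^4+y^4+z^4+w^4=0$ has none.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the maximal modification algebras of Iyama and Wemyss \cite{IW1}.
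Let $R$ be a Gorenstein normal domain of dimension three. A reflexive $R$-module $M$
is called \emph{modifying} if $\End_R(M)$ is a Cohen-Macaulay $R$-module.
It is \emph{maximal modifying} if, in addition, each reflexive module $N$
such that $M\oplus N$ is modifying belongs to $\add M$. In that case $\End_R(M)$
is called a \emph{maximal modification algebra}, or an \emph{MMA}.

A noncommutative crepant resolution in the sense of Van den Bergh \cite{VdB} is an MMA,
but many singularities have no such resolution. MMAs are meant to take
its place, as $\QQ$-factorial terminalizations take the place of crepant resolutions.
Iyama and Wemyss proved that if $R$ has an MMA, then every modifying module is a summand
of a maximal one, and all MMAs of $R$ are derived equivalent.
Their theory leaves the question of existence open.

\begin{prob}\label{prob-existence}
Does every three-dimensional Gorenstein isolated singularity have an MMA?
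\end{prob}

The answer is yes for quotient singularities, for cones over del Pezzo surfaces \cite{VdB}
and for toric singularities \cite{Br}, all of which have noncommutative crepant
resolutions. It is yes for compound Du Val singularities \cite{IW2,We}. By a theorem of
Dao \cite{Dao}, it is also yes for every factorial isolated hypersurface singularity,
rational or not, since there $R$ itself is maximal modifying.
We know of no earlier example with a negative answer.

Van den Bergh \cite{VdB} obtained a commutative crepant resolution from a
noncommutative one as a moduli space of modules. For compound Du Val singularities,
Wemyss \cite{We} obtained the minimal models from an MMA in the same way.
In both cases the singularities are rational. This suggests a second question.

\begin{prob}\label{prob-geometry}
Without any assumption on the singularities, what does the existence of an MMA
imply about the birational geometry of $\Spec R$?
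\end{prob}

For a Weil divisor $D$ on $\Spec R$, let $R(D)$ be the corresponding divisorial ideal.
For Weil divisors $D_1,\dots,D_m$ and $n\in\ZZ^m$, we put $D(n):=\sum n_iD_i$ and
\[
\cC(D_1,\dots,D_m):=\bigoplus_{n\in\ZZ^m}R(D(n))\,u^n ,
\]
where $u=(u_1,\dots,u_m)$ are variables. When the $D_i$ generate the class group,
this is the Cox ring of $R$ with respect to these generators.
For Problem \ref{prob-geometry} we prove the following, in any characteristic.

\begin{thm}\label{thm-main}
Let $R$ be an excellent Gorenstein normal local domain of dimension three
containing an algebraically closed field. If $R$ has an MMA, then
$\cC(D_1,\dots,D_m)$ is a finitely generated $R$-algebra for all Weil divisors
$D_1,\dots,D_m$.
\end{thm}

This gives a negative answer to Problem \ref{prob-existence}.

\begin{thm}\label{thm-examples}
Let $R$ be one of the following graded rings:
\begin{enumerate}
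\item $k[x,y,z,w]/(x^4+y^4+z^4+w^4)$, where $k$ is algebraically closed of
characteristic different from $2$ and $3$;
\item $\bigoplus_{l\ge0}H^0(S,L^l)$, where $S$ is a complex projective K3 surface
with infinite automorphism group and $L$ is any ample line bundle.
\end{enumerate}
Then $R$ is a three-dimensional Gorenstein isolated singularity, and it has no MMA.
Nor does its localization or its completion at the vertex.
\end{thm}

Thus over these rings every modifying module can be enlarged. In the complete case,
the stable category of Cohen-Macaulay modules, a Hom-finite $2$-Calabi-Yau category,
has no maximal rigid object (Corollary \ref{cor-rigid}).

The mechanism is as follows. Let $M$ be maximal modifying of rank $\rho$.
By \cite{IW1}, each twist of $M$ by a divisorial ideal has a resolution by two objects
of $\add M$. We deduce that for every effective divisor $E$, the divisor $\rho E$ is
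defined by the determinant of a morphism in $\add M$. These determinants are values of
semi-invariants of a single quiver with a single dimension vector, so the finiteness
theorem of invariant theory applies to them. Determinantal semi-invariants are due to
Schofield \cite{Sc} (see also \cite{SV}). Their role in moduli problems goes back to
King \cite{Ki}, and Craw and Winn \cite{CW} used quiver moduli to describe
varieties whose Cox ring is already known to be finitely generated.

\begin{rem}
The singularities in Theorem \ref{thm-examples} are not rational, though in
characteristic zero they are log canonical. For canonical threefold singularities over
$\CC$, divisorial algebras are finitely generated \cite{Ka}, so our obstruction vanishes.
We make no claim about the existence of MMAs in that case.
\end{rem}

Sections 2 and 3 contain the proof of Theorem \ref{thm-main}: the former writes
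divisors as determinants, and the latter applies invariant theory and also
constructs a small $\QQ$-factorialization. Section 4 deals with cones over surfaces
and Section 5 with the Fermat quartic; together they prove Theorem \ref{thm-examples}.
In Section 6 we write down modifying modules with arbitrarily many summands.

\subsection*{Convention and notation}

We fix an algebraically closed field $k$. Modules over $R$ are finitely generated.
By a \emph{Gorenstein threefold} we mean an excellent Gorenstein normal domain
containing $k$ whose maximal ideals all have height three. Its completion at a maximal
ideal is again a Gorenstein threefold. The category of direct summands of finite sums of
copies of $M$ is denoted by $\add M$, and $M^*:=\Hom_R(M,R)$.
For a normal domain $R$ with fraction field $K$, we have
$R(D)=\{s\in K^\times \mid \dv s+D\ge0\}\cup\{0\}$.

\section{Modifying modules and divisors}

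\subsection{Approximations}

A morphism $f:M'\to N$ with $M'\in\add M$ is a \emph{right $\add M$-approximation}
if $\Hom_R(M,f)$ is surjective. One exists for every $N$, since $\Hom_R(M,N)$ is finitely
generated, and the property is preserved by flat base change. If $M_\fp$ is free and
nonzero, then $f_\fp$ is surjective.

\begin{prop}[{\cite[Theorem 4.12]{IW1}}]\label{prop-approx}
Let $R$ be a Gorenstein threefold, $M$ a maximal modifying module and $N$ a modifying
module. Then there is an exact sequence
\[
0\to M''\xrightarrow{\,g\,}M'\xrightarrow{\,f\,}N
\]
in which $M',M''\in\add M$ and $f$ is a right $\add M$-approximation.
\end{prop}

Theorem \ref{thm-examples} needs only the case of isolated singularities.
We recall the short argument for this case (compare \cite{ZZ}).

\begin{proof}[Proof for isolated singularities]
Take a right approximation $f$ and let $M''$ be its kernel, which is reflexive.
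By maximality it is enough to show that $M\oplus M''$ is modifying. For this we may
suppose that $R$ is local.

The punctured spectrum $U$ is regular of dimension two, so reflexive modules are locally
free on it. For reflexive $A$ and $B$ we have $\Hom_R(A,B)=\Hom_U(A,B)$, and this module is
Cohen-Macaulay if and only if $\Ext^1_U(A,B)=0$. The condition is symmetric in $A$ and $B$,
because $\Hom_R(B,A)=\Hom_R(A,B)^*$ and $R$ is Gorenstein.

The sequence $0\to M''\to M'\to N\to0$ is exact on $U$. Since $f$ is an approximation and
$\Ext^1_U(M,M')=0$, we get $\Ext^1_U(M,M'')=0$, and so $\Ext^1_U(M'',M)=0$. Therefore
\[
\Hom_R(M'',M')\to\Hom_R(M'',N)\to\Ext^1_U(M'',M'')\to0
\]
is exact. A morphism $M''\to N$ extends to $M'$ because $\Ext^1_U(N,N)=0$, and the
extension factors through $f$. Hence the first map is surjective and
$\Ext^1_U(M'',M'')=0$.
\end{proof}

\begin{rem}\label{rem-class}
Suppose that $R$ is complete local. Taking $N=R(D)$, we see that $\Cl(R)$ is generated by
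the determinants of the indecomposable summands of $M$. This already excludes some
non-isolated singularities, such as $A[[t]]$ for a complex simple elliptic singularity $A$.
It does not help with the cones in Theorem \ref{thm-examples},
whose class groups are finitely generated.
\end{rem}

\subsection{Degeneracy divisors}

\begin{defn}
Let $\varphi$ be an injective morphism between reflexive modules of the same rank over a
Noetherian normal domain. Its \emph{degeneracy divisor} is
\[
Z(\varphi):=\sum_{\fp}\length_{R_\fp}(\Coker\varphi_\fp)\cdot[\fp],
\]
where $\fp$ runs over the primes of height one.
\end{defn}

\begin{prop}\label{prop-degeneracy}
Let $R$ be a Gorenstein threefold and $M$ a maximal modifying module of rank $\rho$.
Denote by a hat the base change to the completion $\hat R$ at a maximal ideal.
Let $D$ be a Weil divisor on $\Spec R$, and $E$ an effective divisor on $\Spec\hat R$
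linearly equivalent to $\hat D$. Then $\rho E=Z(\varphi)$ for some morphism $\varphi$ in
$\add\hat M$.
\end{prop}

\begin{proof}
Put $N:=(M\otimes_RR(D))^{**}$. The modules $\End_R(M)$ and $\End_R(N)$ are reflexive and
agree in codimension one, so they are equal and $N$ is modifying.
Take the sequence of Proposition \ref{prop-approx} and complete it.

Write $E=\dv s+\hat D$ with $s\in\hat R(\hat D)$. Multiplication by $s$ is a morphism
$\hat M\to\hat N$. As $\hat f$ is an approximation, it lifts to $s':\hat M\to\hat M'$. Put
\[
\varphi:=(\hat g,s'):\hat M''\oplus\hat M\to\hat M'.
\]
Let $\fp\subset\hat R$ have height one. Then $\hat M_\fp$ is free of rank $\rho>0$, so
$\hat f_\fp$ is surjective. By the snake lemma, $\varphi_\fp$ is injective with cokernel
$\hat N_\fp/s\hat M_\fp$. The length of this module is $\rho$ times the coefficient of
$[\fp]$ in $E$.
\end{proof}

\section{Semi-invariants}

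\subsection{The quiver of a module}\label{subsec-quiver}

In this subsection $R$ is a complete Noetherian normal local domain containing $k$, of any
dimension, with fraction field $K$. Let $M$ be a nonzero reflexive $R$-module and
$M_1,\dots,M_r$ its indecomposable summands. By the Krull-Schmidt theorem, each object of
$\add M$ is isomorphic to
\[
M^{\alpha}:=\bigoplus_iM_i^{\oplus\alpha_i}
\]
for some $\alpha\in\ZZ_{\ge0}^r$. Let $\rho_i$ be the rank of $M_i$, and fix
identifications $M_i\otimes_RK=K^{\rho_i}$.

For each pair $(i,j)$, choose finitely many generators of the $R$-module
$\Hom_R(M_i,M_j)$. Let $Q$ be the quiver with vertices $1,\dots,r$ and one arrow
$a:i\to j$ for each generator. The generator itself is a $\rho_j\times\rho_i$ matrix $x_a$
over $K$.

Let $\Rep$ be the affine $k$-space of all tuples $X=(X_a)$ of matrices of these sizes.
Then $x=(x_a)$ is a $K$-point of $\Rep$. The group $\prod_iGL_{\rho_i}$ acts on $\Rep$ by
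$(\gamma\cdot X)_a=\gamma_j X_a\gamma_i^{-1}$ for $a:i\to j$. For $\theta\in\ZZ^r$, put
\[
\SI_\theta:=\Bigl\{h\in k[\Rep]\Bigm| h(\gamma\cdot X)=
\prod_i(\det\gamma_i)^{\theta_i}\,h(X)\text{ for all }\gamma\Bigr\}.
\]
The algebra $\SI:=\bigoplus_\theta\SI_\theta$ is the invariant ring of the reductive group
$\prod_iSL_{\rho_i}$. It is finitely generated over $k$, by the theorem of Hilbert,
Nagata and Haboush (see \cite[Appendix to Chapter 1]{MFK}).

For a prime $\fp$ of height one, with valuation $v_\fp$, choose
$\gamma_{\fp,i}\in GL_{\rho_i}(K)$ whose columns form a basis of $(M_i)_\fp$. We define
Weil divisors
\[
\Delta_i:=-\sum_\fp v_\fp(\det\gamma_{\fp,i})[\fp],\qquad
\Delta(\theta):=\sum_i\theta_i\Delta_i .
\]
Thus $R(\Delta_i)$ is the determinant of $M_i$.

\begin{lem}\label{lem-SI}
\begin{enumerate}
\item If $h\in R\otimes_k\SI_\theta$, then $h(x)\in R(\Delta(\theta))$.
\item Let $\varphi:M^\alpha\to M^\beta$ be an injective morphism between modules of the
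same rank, and $\theta:=\beta-\alpha$. Then there is $h\in R\otimes_k\SI_\theta$ with
$h(x)\ne0$ and
\[
\dv h(x)+\Delta(\theta)=Z(\varphi).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\fp$ and write $x=\gamma_\fp\cdot x'$. The matrices $x'_a$ represent morphisms of free
$R_\fp$-modules, so their entries lie in $R_\fp$. For $h\in R\otimes_k\SI_\theta$ we have
\begin{equation}\label{eq-change}
h(x)=\prod_i(\det\gamma_{\fp,i})^{\theta_i}\,h(x'),\qquad h(x')\in R_\fp .
\end{equation}
This proves (1).

Each block $M_i\to M_j$ of $\varphi$ is an $R$-linear combination of the $x_a$ with
$a:i\to j$. Replace $x_a$ by $X_a$ in these expressions. We obtain a square matrix
$\Phi(X)$ over $R\otimes_kk[\Rep]$ with $\Phi(x)=\varphi$ and
\[
\Phi(\gamma\cdot X)=\Bigl(\bigoplus_j\gamma_j^{\oplus\beta_j}\Bigr)\Phi(X)
\Bigl(\bigoplus_i\gamma_i^{\oplus\alpha_i}\Bigr)^{-1}.
\]
Put $h:=\det\Phi$. Expanding $h$ in a $k$-basis of $R$, we see that
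$h\in R\otimes_k\SI_\theta$. Since $\Phi(x')$ is the matrix of $\varphi_\fp$ in the chosen
bases, $v_\fp(h(x'))$ is the length of $\Coker\varphi_\fp$.
Now (2) follows from \eqref{eq-change}.
\end{proof}

\subsection{Finite generation}

We continue with $R$ and $M$ as in \S\ref{subsec-quiver}.

\begin{prop}\label{prop-fg}
Let $D_1,\dots,D_m$ be Weil divisors and $\rho$ a positive integer. Suppose that for every
effective divisor $E$ linearly equivalent to some $D(n)$, the divisor $\rho E$ is the
degeneracy divisor of a morphism in $\add M$. Then $\cC:=\cC(D_1,\dots,D_m)$ is a finitely
generated $R$-algebra.
\end{prop}

\begin{proof}
The group
\[
\Gamma:=\{(\theta,n)\in\ZZ^r\times\ZZ^m\mid\Delta(\theta)\sim D(n)\}
\]
is free, so there is a homomorphism $c:\Gamma\to K^\times$ with
$\dv c(\theta,n)=\Delta(\theta)-D(n)$. Consider the subalgebra
\[
\cA:=\bigoplus_{(\theta,n)\in\Gamma}(R\otimes_k\SI_\theta)\,u^n
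\ \subset\ R\otimes_k\SI[u_1^{\pm1},\dots,u_m^{\pm1}].
\]
The algebra on the right has finitely many homogeneous generators over $R$, and $\cA$ is
spanned by the monomials in them with degree in $\Gamma$. By Gordan's lemma, the exponents
of these monomials form a finitely generated monoid. Hence $\cA$ is a finitely generated
$R$-algebra. By Lemma \ref{lem-SI} (1), there is a homomorphism of $R$-algebras
\[
\cA\to\cC,\qquad h\,u^n\mapsto c(\theta,n)\,h(x)\,u^n\quad(h\in R\otimes_k\SI_\theta).
\]
Let $\cC'$ be its image.

We claim that $(su^n)^\rho\in\cC'$ for every nonzero $s\in R(D(n))$. Apply the hypothesis
to $E=\dv s+D(n)$. Lemma \ref{lem-SI} (2) then gives $\theta$ and
$h\in R\otimes_k\SI_\theta$ with
\[
\dv h(x)+\Delta(\theta)=\dv s^\rho+D(\rho n).
\]
So $(\theta,\rho n)\in\Gamma$, and the functions $c(\theta,\rho n)h(x)$ and $s^\rho$ have
the same divisor. They differ by a unit of $R$, and the claim follows.

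Thus $\cC$ is integral over $\cC'$. The fraction field of $\cC'$ contains $K$ and, by the
claim, each $u_i^\rho$. Hence $K(u_1,\dots,u_m)$ is a finite extension of it.
A complete Noetherian local ring is a Nagata ring, so the integral closure of $\cC'$ in
this extension is a finite $\cC'$-module. It contains $\cC$, which is therefore finite
over $\cC'$.
\end{proof}

We can now prove Theorem \ref{thm-main}, in a form which does not require the ring to be
local.

\begin{thm}\label{thm-fg}
Let $R$ be a Gorenstein threefold having an MMA, $\fm$ a maximal ideal, and
$D_1,\dots,D_m$ Weil divisors on $\Spec R$. Then $\cC(D_1,\dots,D_m)\otimes_RR_\fm$ is a
finitely generated $R_\fm$-algebra.
\end{thm}

\begin{proof}
By Propositions \ref{prop-degeneracy} and \ref{prop-fg}, the algebra
$\cC(D_1,\dots,D_m)\otimes_R\hat R=\cC(\hat D_1,\dots,\hat D_m)$ is finitely generated over
$\hat R$. Finite generation descends along the faithfully flat map $R_\fm\to\hat R$.
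\end{proof}

\subsection{Small $\QQ$-factorialization}

The standard argument with a general polarization (compare \cite{HK}) turns finite
generation into a birational model.

\begin{cor}
Let $R$ be a complete local Gorenstein threefold having an MMA. Then there is a projective
birational morphism $Y\to\Spec R$ without exceptional divisors such that $Y$ is normal and
every Weil divisor on $Y$ is $\QQ$-Cartier.
\end{cor}

\begin{proof}
By Remark \ref{rem-class}, we can choose $D_1,\dots,D_m$ generating $\Cl(R)$, with $m\ge1$.
Let $s_1u^{w_1},\dots,s_Nu^{w_N}$ generate $\cC(D_1,\dots,D_m)$. Choose $n\in\ZZ^m$ in no
proper subspace of $\QQ^m$ spanned by some of the $w_i$, and put
$Y:=\Proj\bigoplus_{l\ge0}R(lD(n))$. This graded algebra is finitely generated by Gordan's
lemma.

The scheme $Y$ is covered by the affine charts $Y_s$, where $s$ is a monomial in the $s_i$
of degree $ln$ with $l>0$. The coordinate ring of $Y_s$ is the intersection of the $R_\fp$
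for the height one primes $\fp$ not occurring in $\dv s+lD(n)$. So $Y_s$ is normal, and its
prime divisors correspond to these primes. If $s_i$ occurs in $s$, then the effective
divisor $\dv s_i+D(w_i)$ vanishes on $Y_s$, so $D(w_i)$ is principal there.
By the choice of $n$, these $w_i$ span $\QQ^m$. Hence $\Cl(Y_s)$ is a torsion group.
\end{proof}

\section{Cones over surfaces}

Let $S$ be a smooth projective surface and $L$ an ample line bundle on it. We write
$F(l):=F\otimes L^l$ and $\Gamma_*(F):=\bigoplus_{l\in\ZZ}H^0(S,F(l))$. Suppose that
\begin{equation}\label{eq-cone}
H^1(S,L^l)=0\ \text{ for all }l\in\ZZ,\qquad\omega_S\cong L^a\ \text{ for some }a\in\ZZ.
\end{equation}
Then $R:=\Gamma_*(\cO_S)$ is a Gorenstein threefold, smooth away from the vertex $\fm$.
Since $H^1(S,\cO_S)=0$, the group $\Pic S$ is finitely generated. Let $B_1,\dots,B_m$ be
divisors generating it. The corresponding Cox ring of $S$ is
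\[
\cC:=\bigoplus_{n\in\ZZ^m}\Gamma_*\bigl(\cO_S(\textstyle\sum n_iB_i)\bigr).
\]

\begin{thm}\label{thm-cone}
If one of $R$, $R_\fm$ and $\hat R$ has an MMA, then $\cC$ is a finitely generated
$k$-algebra. In particular, $S$ contains only finitely many integral curves of negative
self-intersection.
\end{thm}

\begin{proof}
We have $\cC=\cC(D_1,\dots,D_m)$, where $D_i$ is the cone over $B_i$. In each of the three
cases, Theorem \ref{thm-fg} shows that $\cC\otimes_R\hat R$ is finitely generated over
$\hat R$. We may take the generators to be elements of $\cC$, homogeneous for the
$\ZZ^{m+1}$-grading. Let $\cC'$ be the $R$-subalgebra which they generate. For each
$n\in\ZZ^m$, the quotient $\cC_n/\cC'_n$ is a finitely generated graded $R$-module whose
completion at $\fm$ is zero. So it is zero, and $\cC=\cC'$.

Let $Z_1,\dots,Z_N$ be the zero divisors of homogeneous generators of $\cC$ over $k$.
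An integral curve $C$ with $C^2<0$ is the only member of its linear system. So its equation
is a scalar multiple of a monomial in the generators, and $C$ is one of the $Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-examples} (2)]
Condition \eqref{eq-cone} holds with $a=0$, by Kodaira vanishing and Serre duality.
A complex projective K3 surface with finitely generated Cox ring has a finite automorphism
group \cite[\S2]{AHL}. So Theorem \ref{thm-cone} applies.
\end{proof}

\begin{rem}
Consider the local rings at the vertex of the cones over smooth complex quartic surfaces.
For a very general quartic, this ring is factorial by the Noether-Lefschetz theorem, and it
has an MMA by \cite[\S3]{Dao}. On the other hand, the quartics of Picard number $20$ are
dense (see \cite{Hu}) and have infinite automorphism groups \cite{SI}.
So in this one family, the members with an MMA and the members without one are both dense.
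\end{rem}

\section{The Fermat quartic}

In this section the characteristic of $k$ is different from $2$ and $3$.
After rescaling coordinates, the Fermat quartic is
\[
S=\{x^4-y^4=z^4-w^4\}\subset\PP^3 .
\]
The following fact is classical. We verify it by computing the height of a section in the
sense of \cite{Sh}.

\begin{lem}\label{lem-fermat}
The surface $S$ contains infinitely many smooth rational curves.
\end{lem}

\begin{proof}
The planes $x-y=t(z-w)$ through the line $\ell=\{x=y,\ z=w\}\subset S$ define a fibration
$S\to\PP^1$. For finite $t$, use the coordinates $(u:s:v)$ on the plane given by
\[
(x,y,z,w)=(u+tv,\ u-tv,\ s+v,\ s-v).
\]
The fibre is the cubic
\[
tu^3-s^3=(s-t^3u)v^2 .
\]
It is smooth if $t^9\ne t$. If $t^8=1$, it is the union of the line $s=t^3u$ and the smooth
conic $\Theta_t=\{v^2+s^2+t^3us+t^6u^2=0\}$. The fibres over $0$ and $\infty$ are the
triples of lines $s(s^2+v^2)=0$ and $(x+y)(x^2+y^2)=0$.

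The lines $O=\{x=-y,\ z=-w\}$ and $P=\{x=z,\ y=-w\}$ lie on $S$, and they are disjoint from
$\ell$ and from each other. So they are disjoint sections, given by $(0:0:1)$ and $(1:t:1)$.
They meet the same component of the fibre for $t=0,\infty,1,-1$. For the other six solutions
of $t^8=1$, the section $O$ meets the line and $P$ meets $\Theta_t$.
Summing over these six values, put
\[
W:=2(P-O)+\sum_t\Theta_t .
\]
A smooth rational curve on $S$ has self-intersection $-2$. Hence $W$ is orthogonal to all
components of fibres, and
\[
W^2=2(P-O)\cdot W=-16+12=-4 .
\]

Take $O$ as the zero of the group of sections. If $P$ had finite order, a positive multiple
of $W$ would be linearly equivalent to a divisor supported in fibres, and then $W^2=0$.
So the multiples of $P$ are infinitely many distinct sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-examples} (1)]
A smooth quartic satisfies \eqref{eq-cone} with $L=\cO_S(1)$ and $a=0$, and
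$\Gamma_*(\cO_S)$ is its homogeneous coordinate ring. Combine Lemma \ref{lem-fermat} with
Theorem \ref{thm-cone}.
\end{proof}

The stable category of maximal Cohen-Macaulay modules over a complete isolated hypersurface
singularity of odd dimension is Hom-finite and $2$-Calabi-Yau. Its rigid objects were
studied by Burban, Iyama, Keller and Reiten \cite{BIKR}. Here $T$ is \emph{rigid} if
$\Ext^1(T,T)=0$. It is \emph{maximal rigid} if, in addition, $T\oplus T'$ is rigid only for
$T'\in\add T$.

\begin{cor}\label{cor-rigid}
For every $e\ge0$, the stable category of maximal Cohen-Macaulay modules over
\[
k[[x,y,z,w,u_1,v_1,\dots,u_e,v_e]]/(x^4+y^4+z^4+w^4+u_1v_1+\dots+u_ev_e)
\]
has no maximal rigid object. The same holds for the completions of the rings in
Theorem \ref{thm-examples} (2).
\end{cor}

\begin{proof}
By Kn\"orrer periodicity \cite{Kn}, we may suppose that $e=0$. Let $R$ be the complete ring
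in question and $U$ its punctured spectrum. For maximal Cohen-Macaulay modules $A$ and $B$
we have $\Ext^1_R(A,B)=\Ext^1_U(A,B)$, since $B$ has depth three. So such a module is rigid
if and only if it is modifying.

Suppose that $T$ is maximal rigid. If $N$ is reflexive and $R\oplus T\oplus N$ is modifying,
then $N=\Hom_R(R,N)$ is maximal Cohen-Macaulay and $T\oplus N$ is rigid. Thus
$N\in\add(R\oplus T)$, and $R\oplus T$ is maximal modifying.
This contradicts Theorem \ref{thm-examples}.
\end{proof}

\section{Modifying modules from rational curves}

The preceding argument does not exhibit any large modifying module.
Here we construct some. Let $S$ be a K3 surface, $L$ an ample line bundle satisfying
\eqref{eq-cone}, and $R=\Gamma_*(\cO_S)$. For a vector bundle $E$ on $S$, the reflexive
module $\Gamma_*(E)$ is modifying if and only if $\Ext^1(E,E(l))=0$ for all $l$.

\begin{prop}
Let $C\subset S$ be a smooth rational curve, $d:=L\cdot C$ and $b:=\lceil d/2\rceil$.
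Then there are indecomposable graded modules $M_0=R,M_1,\dots,M_b$, with pairwise distinct
determinants in $\Cl(R)$, such that $\bigoplus_jM_j$ is modifying.
\end{prop}

\begin{proof}
For $1\le j\le b$, put $G_j:=\cO_{jC}$. This sheaf is filtered by the line bundles
$\cO_C(-sC)$ of degree $2s$, where $0\le s<j$. As $2(j-1)<d$, we have $H^0(G_j(l))=0$ for
$l<0$. Also $H^1(G_j(l))=0$ for $l\ge0$. Homogeneous generators of $\Gamma_*(G_j)$ give an
exact sequence
\[
0\to E_j\to F_j\xrightarrow{\,p_j\,}G_j\to0,
\]
where $F_j$ is a sum of line bundles $L^{-l}$ with $l\ge0$ and $\Gamma_*(p_j)$ is
surjective. Then $E_j$ is locally free and $H^1(E_j(l))=0$ for all $l$.
By Serre duality, $\Ext^1(E_j,L^l)=0$ as well.

We show that $\Ext^1(E_i,E_j(l))=0$ for all $i$, $j$ and $l$. By Serre duality we may
suppose that $l>0$, or that $l=0$ and $i\le j$. Then $G_i(jC)(-l)$ is filtered by line
bundles on $C$ of degrees $2s-2j-ld<0$, where $0\le s<i$. So it has no sections, and dually
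$\Ext^2(G_i,\cO_S(-jC)(l))=0$. Hence $\Ext^1(G_i,L^l)\to\Ext^1(G_i,G_j(l))$ is surjective.
Since $\cO_S\to G_j$ factors through $p_j$, so is
\[
\Ext^1(G_i,F_j(l))\to\Ext^1(G_i,G_j(l)).
\]
The boundary map $\Hom(E_i,F_j(l))\to\Ext^1(G_i,F_j(l))$ is surjective too, by
\eqref{eq-cone}.

Now let $\psi:E_i\to G_j(l)$ be any morphism. By these two surjections, there is
$\psi':E_i\to F_j(l)$ such that $\psi-p_j\psi'$ has zero boundary in $\Ext^1(G_i,G_j(l))$.
Then $\psi-p_j\psi'$ extends to $F_i$, and every morphism $F_i\to G_j(l)$ lifts to $F_j(l)$.
So $\psi$ lifts to $F_j(l)$. It follows that $\Ext^1(E_i,E_j(l))$ embeds in
$\Ext^1(E_i,F_j(l))=0$. We conclude that $R\oplus\bigoplus_j\Gamma_*(E_j)$ is modifying.

It remains to pick out the summands. We have $\Hom(G_j,F_j)=0$, and $\Ext^1(G_j,F_j)$ is
dual to a sum of groups $H^1(G_j(l))$ with $l\ge0$, hence zero. So every endomorphism of
$E_j$ extends uniquely to $F_j$. A decomposition of $E_j$ into indecomposable bundles
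therefore induces decompositions of $F_j$ and $G_j$. Since $G_j$ is indecomposable, all
summands of $E_j$ but one are summands of $F_j$, and so are powers of $L$.
Let $E_j'$ be the remaining one and put $M_j:=\Gamma_*(E'_j)$. Its determinant in
$\Cl(R)=\Pic S/\ZZ L$ is the class of $-jC$. The class of $C$ has infinite order, because
$C^2<0$.
\end{proof}

By the Hodge index theorem, $S$ has only finitely many smooth rational curves of each
degree. So for the Fermat quartic, Lemma \ref{lem-fermat} makes $b$ arbitrarily large.
Neither this construction nor Theorem \ref{thm-cone} decides the case of a surface with
finitely generated Cox ring.

\begin{prob}
Does the converse of Theorem \ref{thm-cone} hold? For instance, does the cone over a very
general quartic surface containing a line have an MMA?
\end{prob}

\end{document}
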